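\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{A reverse Moore bound for distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how small a distance-regular graph with valency $k$ and diameter $D$ can be. We show that it has at least $\varepsilon_D\,k^{m/2-16}$ vertices, where $m\geq D/2$ is the median distance between two vertices and $\varepsilon_D>0$ depends only on $D$. The coefficient $\frac12$ of $m$ is best possible. On the way we show that, for $D\geq64$, we always have $c_2=O(k^{4/(D-60)})$, and that $a_1=O(k^{1/2+2/(D-60)})$ unless the graph is geometric. We also answer a question of Park, Koolen and Markowsky.

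\bigskip\noindent
{\bf Key Words: distance-regular graphs; Moore bound; geometric graphs}\\
{\bf 2020 Mathematics Subject Classification: 05E30}
\end{abstract}

\section{Introduction}

This paper is about distance-regular graphs that have few vertices compared with their valency. The Moore bound says that a graph with valency $k$ and diameter $D$ has at most about $k^D$ vertices. In the other direction, a regular graph may have as few as about $kD/3$ vertices. We show that distance-regularity forces the number $v$ of vertices to be at least a power of $k$ whose exponent is linear in $D$.

Koolen and Park \cite{kp} classified the distance-regular graphs with $D\geq3$ and $a_1\geq\frac12k-1$, and those with $k_2\leq\frac32k$. They asked whether $k_2/k$ tends to infinity among the primitive ones with $k\geq3$. In \cite{kp2} they proved that $v/k$ tends to infinity, apart from some imprimitive graphs with $D\leq4$, and Park, Koolen and Markowsky \cite{pkm} proved the same for $k_2/k$ when $D\geq6$. Pyber \cite{pyber} showed that $v\geq2^{D/5}$ if $k\geq3$, and Bang, Hiraki and Koolen \cite{bhk} improved the constant. We know of no earlier lower bound, valid for all distance-regular graphs, by a power of $k$ whose exponent grows with $D$.

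Let $m$ be the median distance between two vertices, so that $D/2\leq m\leq D$. In Theorem~\ref{main}, our main result, we show that
\[
D^{-CD^2}\,k^{m/2-16}\ \leq\ v\ \leq\ 3k^m
\]
for an absolute constant $C$. The upper bound is just the Moore bound. Thus, for fixed diameter and large valency, the median distance lies between $\log_kv$ and $2\log_kv$, up to an absolute additive constant. The Hamming graphs are at one end of this range and the Grassmann graphs $J_q(2D,D)$ are at the other. Behind this is a multiplicative form of the classical inequality $c_i+c_j\leq k$. In Theorem~\ref{product} we show that $c_ic_j$ is at most $kc_2$, up to a factor depending on $D$, whenever $i+j\leq m-3$.

To use this we need to know how large $c_2$ can be. Recently Chen \cite{chen} showed, by curvature methods and for all amply regular graphs with $c_2>2$, that $D\leq\frac{8\log k}{(1-\eta)\log c_2}+10$ if $16a_1^2\leq kc_2^{\eta}$ and $0\leq\eta<1$, and that $D\leq\frac{4\log k}{\log c_2}+10$ if $a_1=0$. For distance-regular graphs with unrestricted $a_1$, the bound in \cite{chen} is $D\leq4k/(a_1+4)$. In Theorem~\ref{c2} we show that $c_2\leq Ck^{4/(D-60)}$ for $D\geq64$, with no assumption on $a_1$.

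We also need to understand the graphs with large $a_1$. Using a theorem of Metsch \cite{metsch}, Koolen and Bang \cite{kb} showed that a distance-regular graph with smallest eigenvalue $-\tau$ is geometric if $a_1>\lceil\tau\rceil^2c_2$. In Theorem~\ref{geom} we show that $a_1^2\geq9kc_2$ suffices. (For recent work in this direction on strongly regular graphs, see \cite{klmp}.) It follows, in Corollary~\ref{a1}, that for large diameter the largest possible value of $a_1$ in a non-geometric graph is roughly $\sqrt k$.

At the end of the last section, in Theorem~\ref{question}, we show that for given $C$ and $t$ only finitely many distance-regular graphs have $k\geq3$, $D\geq2t+2$ and $b_t/c_t\leq C$. This was asked in \cite{pkm}.

\section{Definitions and preliminaries}

Our terminology follows \cite{bcn}. Throughout, $\Gamma$ is a distance-regular graph with $v$ vertices, valency $k\geq3$, diameter $D\geq3$ and adjacency matrix $A$. We write $\Gamma_i(x)$ and $B_i(x)$ for the sets of vertices at distance exactly $i$ and at most $i$ from $x$, and we put $\Gamma(x)=\Gamma_1(x)$. The \emph{local graph} $\Delta(x)$ is the subgraph induced on $\Gamma(x)$. A vertex of $\Gamma_i(x)$ has $c_i$, $a_i$ and $b_i$ neighbors in $\Gamma_{i-1}(x)$, $\Gamma_i(x)$ and $\Gamma_{i+1}(x)$, respectively. So it has
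\[
e_i:=a_i+c_i=k-b_i
\]
neighbors in $B_i(x)$. We put $k_i=|\Gamma_i(x)|=\frac{b_0\cdots b_{i-1}}{c_1\cdots c_i}$. If $d(w,y)=j$ and $i+j\leq D+1$, then counting geodesics gives
\begin{equation}\label{far}
|\Gamma_i(w)\cap\Gamma_{i+j}(y)|=k_i\,\frac{b_j\cdots b_{i+j-1}}{b_0\cdots b_{i-1}}=k_i\,\frac{b_i\cdots b_{i+j-1}}{b_0\cdots b_{j-1}}.
\end{equation}

The \emph{median distance} $m$ is the least integer with $|B_m(x)|>v/2$. Any two balls of radius $m$ meet, so $D/2\leq m\leq D$.

The distinct eigenvalues of $\Gamma$ are $k=\theta_0>\theta_1>\cdots>\theta_D$. We have $\theta_1>0$, and we put $\tau=-\theta_D$. The \emph{standard sequence} of an eigenvalue $\theta$ is given by $u_0=1$, $u_1=\theta/k$ and $c_iu_{i-1}+a_iu_i+b_iu_{i+1}=\theta u_i$. We write $F\ll G$, or $G\gg F$, if $F\leq CG$ for an absolute constant $C$.

\begin{lemma}\label{pre}
{\rm(\cite[4.1.4, 4.1.6, 4.4.1, 4.4.3, 4.4.6]{bcn}, \cite[Lemma 3.1]{bk})}
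\begin{enumerate}
\item[$(i)$] The $b_i$ are non-increasing, the $c_i$ are non-decreasing, and $b_i\geq c_j$ if $i+j\leq D$. Moreover $b_1\geq k/3$.
\item[$(ii)$] For each eigenvalue $\theta$ there are unit vectors $\hat x$, one for each vertex $x$, with $\langle\hat x,\hat y\rangle=u_{d(x,y)}$. The multiplicity of $\theta$ is $v/\sum_ik_iu_i^2$.
\item[$(iii)$] Each local graph has smallest eigenvalue at least $-1-\frac{b_1}{\theta_1+1}$.
\item[$(iv)$] A clique has at most $1+k/\tau$ vertices. If equality holds, then its characteristic vector is orthogonal to the eigenspace of $\theta_D$.
\end{enumerate}
\end{lemma}

A clique with $1+k/\tau$ vertices is a \emph{Delsarte clique}. The graph $\Gamma$ is \emph{geometric} if it has a set of Delsarte cliques, called \emph{lines}, such that each edge is in exactly one line. In that case each vertex is on $\tau$ lines, and each line has $s+1$ vertices, where $k=\tau s$. A vertex at distance $i$ from a line is at distance $i$ from exactly $\psi_i$ of its vertices. If $d(x,y)=i$, then exactly $\tau_i$ lines through $y$ are at distance $i-1$ from $x$. Here $\psi_0=\tau_1=1$ and $\tau_0=0$, and by \cite[Lemmas 4.1 and 4.2]{kb},
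\begin{equation}\label{geompar}
c_i=\tau_i\psi_{i-1},\qquad b_i=(\tau-\tau_i)(s+1-\psi_i),\qquad \psi_1\leq\tau_2 .
\end{equation}

We will use the following results of Park, Koolen and Markowsky.

\begin{theorem}\label{pkm}
{\rm(\cite{pkm})} Let $C\geq1$ and let $t$ be a positive integer.
\begin{enumerate}
\item[$(i)$] Only finitely many graphs $\Gamma$ have $D\geq6$ and $k_2\leq Ck$.
\item[$(ii)$] If $D\geq t+1$ and $b_t\leq Cc_t$, then $D\leq8C^2t$ or $k\leq2C$.
\item[$(iii)$] If $D\geq2t+2$, then $\theta_1$ is at least the largest eigenvalue of the leading $(t+1)\times(t+1)$ submatrix of the tridiagonal matrix with rows $(c_i,a_i,b_i)$.
\end{enumerate}
\end{theorem}

The median distance enters through the next lemma.

\begin{lemma}\label{median}
$(i)$ If $i\leq m-1$, then $b_i\geq\frac{k}{2D}$. $(ii)$ If $i\leq m-3$, then $\theta_1\geq e_i/2$.
\end{lemma}
\begin{proof}
$(i)$ Pyber and Skresanov \cite[Proposition 2.8]{ps}, extending an argument of Babai and Szegedy, showed that at least $k|S|/(2D)$ edges leave any vertex set $S$ with $|S|\leq v/2$. Exactly $k_ib_i$ edges leave $B_i(x)$, and $k_i\leq|B_i(x)|\leq v/2$.

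$(ii)$ The subgraph induced on $B_i(x)$ has average valency at least $e_i$. At least $v/2$ vertices lie outside $B_{i+2}(x)$, so the subgraph induced on the complement of $B_{i+1}(x)$ has average valency at least $k/2$. There are no edges between these two subgraphs. Hence $\theta_1\geq\min\{e_i,k/2\}\geq e_i/2$ by interlacing.
\end{proof}

\begin{lemma}\label{clique}
$(i)$ In any induced subgraph of $\Gamma$, a vertex outside a maximal clique has at most $c_2$ neighbors in it, and two distinct maximal cliques share at most $c_2$ vertices.

$(ii)$ If a vertex set $N$ contains exactly $f$ ordered pairs of distinct non-adjacent vertices, then some clique contains all but at most $2c_2+2\sqrt f$ vertices of $N$.
\end{lemma}
\begin{proof}
Two non-adjacent vertices have at most $c_2$ common neighbors, which gives $(i)$. For $(ii)$ we may assume $|N|>2c_2+2\sqrt f$. Consider the vertices of $N$ that are non-adjacent to fewer than $|N|/4$ other vertices of $N$. Two of them that were non-adjacent would have more than $|N|/2>c_2$ common neighbors, so they form a clique. At most $4f/|N|\leq2\sqrt f$ vertices remain.
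\end{proof}

\section{Distance-regular graphs with large $\mathbf{a_1}$}

In this section we show that $\Gamma$ is geometric as soon as $a_1\geq3\sqrt{kc_2}$. The cliques are supplied by Metsch's theorem, and the point is to show that all of them are Delsarte cliques.

\begin{theorem}\label{metsch}
{\rm(\cite[Result 2.1]{metsch}, see also \cite[Proposition 5.1]{kb})}
Let $n$ be a positive integer such that
\[
a_1>(2n-1)(c_2-1)-1\quad\text{and}\quad k<(n+1)(a_1+1)-\tfrac12n(n+1)(c_2-1).
\]
Call a maximal clique a line if it has at least $a_1+2-(n-1)(c_2-1)$ vertices. Then each edge is in exactly one line, and each vertex is on at most $n$ lines.
\end{theorem}

\begin{theorem}\label{geom}
If $a_1^2\geq9kc_2$, then $\Gamma$ is geometric. Moreover, the number $a'$ of common neighbors of two adjacent vertices that are not on the line through them satisfies $a_1a'\leq2k\sqrt{c_2}$ and $a'\leq\sqrt k$.
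\end{theorem}
\begin{proof}
Let $n=\lfloor2k/a_1\rfloor$. Then $nc_2\leq\frac29a_1$, so Theorem~\ref{metsch} applies, and each line has more than $\frac12a_1+1$ vertices. Counting incident vertex-line pairs shows that any vertex set $Z$ contains at most $4k|Z|/a_1^2\leq\frac49|Z|$ lines.

Let $t_x$ be the number of lines through $x$. By Lemma~\ref{pre}~$(iv)$ we have $t_x\geq\tau$, with equality if and only if all these lines are Delsarte cliques. Let $Z=\{x: t_x>\tau\}$. Every line that is not a Delsarte clique is contained in $Z$. We have to show that $Z$ is empty.

Let $M$ be the vertex-line incidence matrix and let $W$ be the eigenspace of $\theta_D$. Then
\[
MM^T=(A+\tau I)+\mathrm{diag}(t_x-\tau),
\]
and both summands are positive semidefinite. So every vector in $\ker M^T$ lies in $W$ and vanishes on $Z$. In particular $\dim W\geq\frac59v$. By Lemma~\ref{pre}~$(iv)$, a vector of $W$ that is orthogonal to the lines contained in $Z$ lies in $\ker M^T$, and hence vanishes on $Z$. Therefore the restrictions to $Z$ of the vectors of $W$ form a space of dimension at most $\frac49|Z|$.

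The orthogonal projection onto $W$ has constant diagonal $\dim W/v$. Its principal submatrix on $Z$ thus has trace at least $\frac59|Z|$. But this submatrix has rank at most $\frac49|Z|$ and all its eigenvalues are at most $1$. So $Z=\emptyset$.

Finally, \eqref{geompar} gives $a'=a_1-(s-1)=(\tau-1)(\psi_1-1)$ and $\psi_1\leq\sqrt{c_2}$. As $a_1\leq2s$, we find $a_1a'\leq2k\sqrt{c_2}$. Then $a'\leq\sqrt k$ follows from $a_1\geq3\sqrt{kc_2}$.
\end{proof}

\noindent\textbf{Remark 1.} The twisted Grassmann graphs \cite{dk} have the intersection array of $J_q(2D+1,D)$ and are not geometric (see \cite{dkt}). As $q\to\infty$, they have $k\sim q^{2D}$, $a_1\sim q^{D+1}$ and $c_2\sim q^2$. So the constant $9$ cannot be replaced by a number less than $1$.

\section{Distance-regular graphs with large $\mathbf{c_2}$}

In this section we bound $c_2$ by a small power of $k$. First we show that $e_t$ is multiplied by a power of $c_2$ at each step, until it comes close to $k$. Then we use the eigenvalue $\theta_1$ to show that, if $c_2$ is large, this can only happen near the median distance.

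\subsection{The growth of $\mathbf{a_t+c_t}$}

\begin{proposition}\label{growth}
Let $1\leq t\leq D-1$ and $h=\min\{c_2,\sqrt{k/e_t}\}$. Then $e_{t+1}/e_t\gg h^{1/4}$. If $a_1^2\leq k$, then $e_{t+1}/e_t\gg h$.
\end{proposition}
\begin{proof}
Put $c=c_2$, $e=e_t$, $Q=e_{t+1}/e\geq1$ and $g=c/h\geq1$. Note that
\begin{equation}\label{small}
a_1+1\leq e\leq k/h^2\qquad\text{and}\qquad ec/k\leq g.
\end{equation}
Choose $(w,x,p,y,y')$ uniformly at random subject to
\[
w\sim x\sim p,\quad d(w,p)=2,\quad y\in\Gamma_t(w)\cap B_t(x),\quad y'\in\Gamma_t(p)\cap B_t(x).
\]
This distribution is invariant under interchanging $(w,y)$ and $(p,y')$. Let
\[
E=\Gamma(w)\cap B_t(y),\qquad X=E\cap\Gamma(p),\qquad X'=\Gamma(w)\cap\Gamma(p)\cap B_t(y').
\]
All three sets contain $x$, and $|E|=e$.

We first show that $X$ and $X\cap X'$ are usually large if $Q$ is small. Fix $w$ and $p$. There are $c$ choices for $x$, and then, by \eqref{far}, $Y:=k_te/k$ choices for each of $y$ and $y'$. Every $y$ that occurs lies in $\Gamma_t(w)\cap B_{t+1}(p)$, and by \eqref{far} this set has size
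\[
k_t\Big(1-\frac{b_tb_{t+1}}{kb_1}\Big)\leq k_t\,\frac{e_t+e_{t+1}}{k}\leq2QY.
\]
Likewise at most $2QY$ vertices $y'$ occur. Given $y$, the vertex $x$ ranges over $X$, and given $y$ and $y'$, it ranges over $X\cap X'$. So for every $\xi>0$,
\begin{equation}\label{large}
\Prob(|X|\leq\xi)\leq\frac{2Q\xi}{c}\qquad\text{and}\qquad\Prob(|X\cap X'|\leq\xi)\leq\frac{4Q^2\xi}{c}.
\end{equation}
Taking $\xi=2\Ex|X|$ and using Markov's inequality, we get $Q\geq c/(8\Ex|X|)$.

Next fix $w$, $x$ and $y$. Then $p$ is uniform among $b_1\geq k/3$ neighbors of $x$. So a vertex $z\in E\setminus\{x\}$ lies in $X$ with probability at most $3a_1/k$ if $z\sim x$, and at most $3c/k$ if $z\not\sim x$. By \eqref{small}, the vertices of the second kind contribute at most $3g$ to $\Ex|X|$. We consider three cases.

\medskip\noindent\textbf{Case 1)} Assume $a_1^2\leq kg$. Then $\Ex|X|\leq1+3g+3a_1^2/k\leq7g$, and so $Q\geq h/56$. In particular, this proves the second assertion.

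\medskip\noindent\textbf{Case 2)} Assume $a_1^2\geq9kc$, so that Theorem~\ref{geom} applies. Let $L$ be the line through $w$ and $x$. As $p\notin L$, a vertex $z\in L\setminus\{w,x\}$ is adjacent to $p$ with probability at most $3a'/k$. Only $a'$ common neighbors of $w$ and $x$ are not on $L$. Hence
\[
\Ex|X|\leq1+3g+6a_1a'/k\leq4g+12\sqrt c\leq16c/\sqrt h,
\]
and so $Q\geq\sqrt h/128$.

\medskip\noindent\textbf{Case 3)} Assume $kg<a_1^2<9kc$. Put $R=400Q$. We may assume $h\geq10^4R^2$, and we will show that $h\ll R^4$. The plan is to show that $X$ and $X'$ are almost contained in cliques, and then to count intersecting pairs of such cliques in two ways.

\smallskip\noindent\emph{Step 1: two cliques.} Let $N=E\cap\Gamma(x)$, and let $f$ be the number of ordered pairs of distinct non-adjacent vertices in $N$. Given $w$ and $y$, the vertex $x$ is uniform in $E$, and each non-adjacent pair in $E$ has at most $c$ common neighbors. So $\Ex f\leq ec$. By Lemma~\ref{clique}~$(ii)$ we can choose, as a function of $(w,x,y)$, a maximal clique $K$ containing $w$ and $x$ with $|N\setminus K|\leq2c+2\sqrt f$. Using \eqref{small} and $a_1<3\sqrt{kc}$, we find
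\[
\Ex|X\setminus K|\leq3g+\frac{3a_1}{k}\big(2c+2\sqrt{ec}\big)\leq3g+6g+18g=27g.
\]
Hence
\begin{equation}\label{almost}
\Prob(|X\setminus K|>c/R^2)\leq27R^2/h\leq1/100.
\end{equation}
Let $K'$ be the clique obtained in the same way from $(p,x,y')$. Then $K\neq K'$, as $w\not\sim p$.

Call a maximal clique \emph{rich at $x$} if it contains $x$, and at least $\frac34k$ neighbors of $x$ have at least $c/R$ neighbors in it. By \eqref{large} we have $\Prob(|X|\leq2c/R)\leq1/100$, and with \eqref{almost} this gives $\Prob(|\Gamma(p)\cap K|<c/R)\leq1/50$. If $(w,x,y)$ is such that $K$ is not rich at $x$, then this event occurs for at least $\frac14k-(a_1+1)\geq\frac15k$ choices of $p$. So $K$ is rich at $x$ with probability at least $9/10$, and the same holds for $K'$. Also $\Prob(|X\cap X'|\leq4c/R^2)\leq10^{-4}$ by \eqref{large}. Combining these estimates with \eqref{almost} for $K$ and $K'$, we see that with probability at least $1/2$ both cliques are rich at $x$ and
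\[
|K\cap K'|-1\geq2c/R^2-1\geq c/R^2.
\]

For $z\sim x$, let $n(z,x)$ be the number of ordered pairs of distinct maximal cliques that contain $z$ and are rich at $x$. Given $x$, the pair $(w,p)$ is uniform among $kb_1$ pairs, and a clique has at most $a_1+1$ vertices other than $x$. So $(K,K')$ equals a prescribed pair of cliques with probability at most $(a_1+1)^2/(kb_1)\leq108c/k$. It follows that
\[
\frac{c}{2R^2}\leq\frac{108c}{k}\cdot\frac1v\sum_x\sum_{z\sim x}n(z,x).
\]
We can therefore fix a vertex $z$ with
\begin{equation}\label{many}
\sum_{x\sim z}n(z,x)\geq\frac{k}{216R^2}.
\end{equation}
No random choices are used from here on.

\smallskip\noindent\emph{Step 2: big cliques.} Call a maximal clique \emph{big} if it has at least $a_1/(18R)$ vertices. Suppose $K_0$ is rich at $x$. Counting the adjacent pairs in $(K_0\setminus\{x\})\times\Gamma(x)$ gives
\[
|K_0|\,a_1\geq\frac{3k}{4}\Big(\frac cR-1\Big)\geq\frac{kc}{2R}>\frac{a_1^2}{18R},
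\]
so $K_0$ is big. By \eqref{small} we have $a_1>kg/a_1\geq h^2g=hc\geq10^4R^2c$. By Lemma~\ref{clique}~$(i)$, any $\lceil72R\rceil$ big cliques therefore cover at least $4a_1-\frac12(73R)^2c>a_1+2$ vertices. So each edge is in at most $72R$ big cliques.

\smallskip\noindent\emph{Step 3: the second count.} For $p\in\Gamma_2(z)$, let $K_1,\ldots,K_r$ be the big cliques through $z$ in which $p$ has at least $c/R$ neighbors. The sets $T_i=K_i\cap\Gamma(p)$ lie in $\Gamma(z)\cap\Gamma(p)$, which has $c$ elements. Put
\[
I_p=\sum_{i\neq j}|T_i\cap T_j|,\qquad J_p=\sum_{i\neq j}|T_i\cap T_j|\,(|T_i\cap T_j|-1).
\]
Every integer $\ell\geq0$ satisfies $\ell\leq g+\ell(\ell-1)/g$, so $I_p\leq r^2g+J_p/g$. If $r>2R$, then $\Sigma:=\sum_i|T_i|\geq rc/R>2c$, and the Cauchy--Schwarz inequality gives
\[
I_p\geq\frac{\Sigma^2}{c}-\Sigma\geq\frac{r^2c}{2R^2}\geq2r^2g.
\]
So $I_p\leq4R^2g+2J_p/g$, whatever the value of $r$.

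To bound $\sum_pJ_p$, choose a neighbor $x$ of $z$, two distinct big cliques through $z$ and $x$, another vertex $x'$ of their intersection, and a common neighbor $p$ of $x$ and $x'$. This gives $\sum_pJ_p\leq k(72R)^2ca_1$. As $k_2\leq k^2/c$ and $ca_1/g=ha_1\leq k/h$, we obtain
\[
\sum_{p\in\Gamma_2(z)}I_p\ll R^2k^2/h.
\]

On the other hand, let $x\sim z$ and take a pair of cliques counted by $n(z,x)$. At least $\frac12k-(a_1+1)\geq\frac14k$ vertices $p\in\Gamma(x)\cap\Gamma_2(z)$ have at least $c/R$ neighbors in each of the two cliques. For each such $p$, the vertex $x$ lies in the corresponding set $T_i\cap T_j$. So \eqref{many} gives $\sum_pI_p\gg k^2/R^2$. Comparing the two bounds, we find $h\ll R^4$.
\end{proof}

\subsection{An eigenvalue result}

The next lemma uses two known devices: the bound on co-cliques among the common neighbors of two vertices (cf.~\cite{tkcp}), and the bound on the number of neighbors that a vertex has in a large clique (cf.~\cite[Section 3]{lk}). We prove them in the form that we need.

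\begin{lemma}\label{eigen}
We have $\min\{c_2,k/c_2\}\ll(k/\theta_1)^{14}$.
\end{lemma}
\begin{proof}
Put $c=c_2$, $\lambda=\theta_1/k\in(0,1)$ and $\rho=2/\lambda$. The standard sequence of $\theta_1$ has $u_1=\lambda$ and $b_1u_2=k\lambda^2-a_1\lambda-1\leq b_1\lambda^2$. Let $d(w,p)=2$, and let $z_1,\ldots,z_r$ be a co-clique in $\Gamma(w)\cap\Gamma(p)$. The Cauchy--Schwarz inequality for $\frac12(\hat w+\hat p)$ and $\frac1r\sum_i\hat z_i$ gives
\[
\lambda^2\leq\frac{1+\lambda^2}{2}\Big(\lambda^2+\frac{1-\lambda^2}{r}\Big),
\]
that is, $r\leq1+\lambda^{-2}\leq\rho^2$. By Tur\'an's theorem, $\Gamma(w)\cap\Gamma(p)$ has average valency at least $c/\rho^2-1$. Sum over the $vkb_1/c$ pairs $(w,p)$. It follows that some local graph $\Delta$ contains at least $kb_1(c/\rho^2-1)$ ordered induced paths $(w,z,p)$.

We now work inside $\Delta$ and bound the number of these paths from above. By Lemma~\ref{pre}~$(iii)$, the smallest eigenvalue of $\Delta$ is at least $-\rho$. Call a maximal clique of $\Delta$ \emph{heavy} if it has more than $2\rho^4c$ vertices, and call an edge \emph{light} if it is in no heavy clique.

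Let $w$ be a vertex of $\Delta$, and let $z_1,\ldots,z_r$ be a largest co-clique among its neighbors. Then $r\leq\rho^2$, since $K_{1,r}$ has eigenvalue $-\sqrt r$. As the co-clique is largest, the common neighbors of $w$ and $z_i$ that are adjacent to no other $z_j$ are pairwise adjacent. So they lie, with $w$ and $z_i$, in a maximal clique $K_i$. At most $\rho^4c$ neighbors of $w$ lie in no $K_i$. By Lemma~\ref{clique}~$(i)$, every heavy clique through $w$ is then one of the $K_i$. Thus $w$ is in at most $\rho^2$ heavy cliques, and on at most $\rho^4c+2\rho^6c\leq3\rho^6c$ light edges.

Let $p$ be a vertex outside a heavy clique, with $\psi$ neighbors in it. Then $\psi\leq c$, so $p$ also has at least $\psi$ non-neighbors in it. Represent the vertices of $\Delta$ by vectors whose Gram matrix is the adjacency matrix of $\Delta$ plus $\rho I$. The sum of the $\psi$ neighbors minus the sum of $\psi$ non-neighbors has squared norm $2\psi(\rho-1)$, and its inner product with $p$ is $\psi$. So $\psi^2\leq2\psi\rho^2$, that is, $\psi\leq2\rho^2$.

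Hence at most $4\rho^4k^2$ induced paths $(w,z,p)$ have an edge in a heavy clique, and at most $k(3\rho^6c)^2$ have two light edges. As $b_1\geq k/3$, we get
\[
c/\rho^2-1\leq12\rho^4+27\rho^{12}c^2/k.
\]
So $c\ll\rho^6$ or $k/c\ll\rho^{14}$.
\end{proof}

\subsection{The bound on $\mathbf{c_2}$}

\begin{theorem}\label{c2}
There is an absolute constant $C$ such that every distance-regular graph with valency $k\geq3$ and median distance $m\geq32$ satisfies
\[
c_2\leq Ck^{2/(m-30)}.
\]
In particular, $c_2\leq Ck^{4/(D-60)}$ if the diameter $D$ is at least $64$.
\end{theorem}
\begin{proof}
Put $c=c_2$, $n=m-30\geq2$ and $\xi_t=k/e_t$, so that $\xi_1\geq\xi_2\geq\cdots\geq1$. Let $C_1\geq1$ be a constant that works in both assertions of Proposition~\ref{growth}.

\medskip\noindent\textbf{Case 1)} Assume $\xi_n\geq c^2$. Then Proposition~\ref{growth} applies with $h=c$ for $t=1,\ldots,n$. If $a_1^2\leq k$, it gives $(c/C_1)^n\leq\xi_1\leq k$. If $a_1^2>k$, it gives $(c^{1/4}/C_1)^n\leq\xi_1<\sqrt k$. Either way $c\leq C_1^4k^{2/n}$.

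\medskip\noindent\textbf{Case 2)} Assume $\xi_n<c^2$, and put $H=\min\{c,k/c\}$. As $e_n\geq c$, we also have $\xi_n\leq k/c$, so $\xi_n\leq H^2$. For $n\leq t\leq D-1$, Proposition~\ref{growth} gives $\xi_{t+1}\leq C_1\xi_t^{7/8}$. Applying this $27$ times, we get $\xi_{m-3}\leq C_1^8H^{2(7/8)^{27}}$. Now Lemma~\ref{eigen} and Lemma~\ref{median}~$(ii)$ give
\[
H\ll\xi_{m-3}^{14}\ll H^{28(7/8)^{27}}\leq H^{4/5}.
\]
So $H\ll1$. This means that $c\ll1$ or $k_2/k\leq k/c\ll1$. The second alternative holds for only finitely many graphs, by Theorem~\ref{pkm}~$(i)$. So $c\ll1$ in both.
\end{proof}

\begin{corollary}\label{a1}
If $\Gamma$ is not geometric and $D\geq64$, then
\[
a_1\ll k^{\frac12+\frac{2}{D-60}}\qquad\text{and}\qquad-\theta_D\gg k^{\frac12-\frac{2}{D-60}}.
\]
\end{corollary}
\begin{proof}
The first bound follows from Theorems~\ref{geom} and~\ref{c2}. The second follows from the first and the inequality $k\leq\tau(a_1+\tau)$, which holds because $A+\tau I$ is positive semidefinite on $B_1(x)$ (cf.~\cite[Lemma 3.2]{kb}).
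\end{proof}

\noindent\textbf{Remark 2.} As $q\to\infty$, the graphs of Remark~1 have $m=D$, $c_2\sim k^{1/D}$, $a_1\sim k^{\frac12+\frac1{2D}}$ and $-\theta_D\sim k^{\frac12-\frac1{2D}}$. So the terms of order $1/D$ in the exponents of Theorem~\ref{c2} and Corollary~\ref{a1} can be improved by at most a constant factor.

\section{Distance-regular graphs with few vertices}

In this section we prove the lower bound on $v$. The idea is as follows. If $w$ lies on a geodesic from $x$ to $y$, then no neighbor of $w$ is closer to both $x$ and $y$. But for $x\in\Gamma_i(w)$ and $y\in\Gamma_j(w)$, the neighbors closer to $x$ and those closer to $y$ behave much like random subsets of $\Gamma(w)$ of sizes $c_i$ and $c_j$. Such sets almost always meet if $c_ic_j$ is much larger than $k$. To make this precise we need an exact second moment. For a function $f$ on the vertices and a vertex set $S$, we write $f(S)=\sum_{z\in S}f(z)$.

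\begin{lemma}\label{moment}
Let $0\leq r\leq D-1$ and $\delta_r=(e_r+1-c_{r+1})/b_1$. Let $f$ be a real function on the vertices with sum zero, such that any two vertices of its support are at distance at most two. Then
\[
\sum_xf(B_r(x))^2=\frac{k_rb_r}{k}\Big(\|f\|^2+\delta_r\,f^T(A+I)f\Big).
\]
\end{lemma}
\begin{proof}
Let $A_i$ be the distance-$i$ matrix and let $S=A_0+\cdots+A_r$. Let $\phi_d$ be the entry of $S^2$ at a pair of vertices at distance $d$. The left-hand side equals
\[
f^TS^2f=(\phi_0-\phi_1)\|f\|^2+(\phi_1-\phi_2)f^T(A+I)f.
\]
We have $(kI-A)S=b_rA_r-c_{r+1}A_{r+1}$. Multiply this by $S$, and compare the entries on the diagonal and at an edge, using \eqref{far}. This gives
\[
k(\phi_0-\phi_1)=k_rb_r,\qquad b_1(\phi_1-\phi_2)-(\phi_0-\phi_1)=\frac{k_rb_r}{k}(e_r-c_{r+1}),
\]
and the lemma follows.
\end{proof}

\begin{theorem}\label{product}
There is an absolute constant $C$ such that $c_ic_j\leq D^{CD}kc_2$ for all positive integers $i$ and $j$ with $i+j\leq m-3$. The factor $c_2$ can be omitted unless $k<a_1^2<9kc_2$.
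\end{theorem}
\begin{proof}
In this proof, $F\lesssim G$ means $F\leq D^{CD}G$ for an absolute constant $C$. By Lemma~\ref{median}~$(i)$ and \eqref{far},
\begin{equation}\label{manyfar}
|\Gamma_r(w)\cap\Gamma_{r+j}(y)|\geq(2D)^{-r}k_r\gtrsim k_r\qquad\text{if } d(w,y)=j\text{ and }r\leq i.
\end{equation}

Fix a vertex $y$ and let $w\in\Gamma_j(y)$. Let $U=\Gamma(w)\cap\Gamma_{j-1}(y)$, and let $\alpha$ be the average valency of the subgraph induced on $U$. Put $f=\frac1{c_j}\mathbf 1_U-\frac1k\mathbf 1_{\Gamma(w)}$. Then $\|f\|^2\leq1/c_j$ and $f^TAf=\alpha/c_j-a_1/k$.

Let $r\in\{i-1,i\}$. If $\delta_r\geq0$, then $\delta_r\leq3e_i/k$, so $\delta_rf^T(A+I)f\leq3e_i(1+\alpha)/(kc_j)$. If $\delta_r<0$, then $|\delta_r|\leq e_{i+1}/b_1\leq2\theta_1/b_1$ by Lemma~\ref{median}~$(ii)$, so $\delta_rf^T(A+I)f\leq2\|f\|^2$ by Lemma~\ref{pre}~$(iii)$. In both cases Lemma~\ref{moment} gives
\[
\sum_xf(B_r(x))^2\ll\frac{k_rb_r}{kc_j}\Big(1+\frac{e_i\alpha}{k}\Big).
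\]
If $x\in\Gamma_i(w)\cap\Gamma_{i+j}(y)$, then $B_i(x)$ misses $U$. For these $x$ we thus have $f(B_{i-1}(x))=-c_i/k$ and $f(B_i(x))=-e_i/k$. Let $\alpha_j$ be the mean of $\alpha$ over all $w\in\Gamma_j(y)$. Using \eqref{manyfar} and $k_{i-1}b_{i-1}=k_ic_i$, and averaging over $w$, we obtain
\[
c_ic_j\lesssim k+e_i\alpha_j\qquad\text{and}\qquad e_i^2c_j\lesssim k(k+e_i\alpha_j).
\]
If $e_i\alpha_j\leq k$, then $c_ic_j\lesssim k$ and we are done. The same argument applies with $i$ and $j$ interchanged. So we may assume
\begin{equation}\label{dense}
e_ic_j\lesssim k\alpha_j\qquad\text{and}\qquad e_jc_i\lesssim k\alpha_i.
\end{equation}

The number of ordered triangles $(w,z,z')$ with $w\in\Gamma_j(y)$ and $z,z'\in\Gamma_{j-1}(y)$ is $k_jc_j\alpha_j=k_{j-1}b_{j-1}\alpha_j$. It is also at most $k_{j-1}a_{j-1}a_1$. So $k\alpha_j\lesssim e_ja_1$, and likewise $k\alpha_i\lesssim e_ia_1$. Multiplying the two inequalities in \eqref{dense} now gives $c_ic_j\lesssim a_1^2$. This proves the theorem if $a_1^2<9kc_2$.

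From now on assume $a_1^2\geq9kc_2$, so that $\Gamma$ is geometric by Theorem~\ref{geom}. Of the triangles just counted, at most $k_jc_j\psi_{j-1}$ lie in a line, and at most $k_{j-1}a_{j-1}a'$ do not. As $a'\leq\sqrt k$, \eqref{dense} gives
\[
e_ic_j\lesssim k\psi_{j-1}+e_j\sqrt k\qquad\text{and}\qquad e_jc_i\lesssim k\psi_{i-1}+e_i\sqrt k.
\]
If the second term is the larger one on both right-hand sides, then multiplying gives $c_ic_j\lesssim k$. So by symmetry we may assume $e_ic_j\lesssim k\psi_{j-1}$. By \eqref{geompar} we have $c_j=\tau_j\psi_{j-1}$ and $e_i\geq\tau_is$. Hence
\begin{equation}\label{taus}
\tau_i\tau_j\lesssim\tau.
\end{equation}

Finally we apply Lemma~\ref{moment} to a line. Let $L$ be a line at distance $j-1$ from $y$, let $T=L\cap\Gamma_{j-1}(y)$, and put $f=\frac1{\psi_{j-1}}\mathbf 1_T-\frac1{s+1}\mathbf 1_L$. As $L$ is a clique, $f^T(A+I)f=0$, and so
\[
\sum_xf(B_{i-1}(x))^2\leq k_{i-1}/\psi_{j-1}.
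\]
By \eqref{geompar} we have $|L\setminus T|\geq b_{j-1}/\tau\gtrsim s$. So by \eqref{manyfar} there are $\gtrsim sk_{i-1}$ pairs $(w,x)$ with $w\in L\setminus T$ and $x\in\Gamma_{i-1}(w)\cap\Gamma_{i+j-1}(y)$. Such a vertex $x$ is at distance at least $i$ from $T$, and hence at distance exactly $i-1$ from $L$. Therefore it occurs in at most $\psi_{i-1}$ pairs, and $f(B_{i-1}(x))=-\psi_{i-1}/(s+1)$. It follows that
\[
\frac{sk_{i-1}}{\psi_{i-1}}\Big(\frac{\psi_{i-1}}{s+1}\Big)^2\lesssim\frac{k_{i-1}}{\psi_{j-1}},
\]
that is, $\psi_{i-1}\psi_{j-1}\lesssim s$. With \eqref{taus} we get $c_ic_j=\tau_i\tau_j\psi_{i-1}\psi_{j-1}\lesssim\tau s=k$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. If $\Gamma$ is a distance-regular graph with $v$ vertices, valency $k\geq3$, diameter $D\geq3$ and median distance $m$, then
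\[
D^{-CD^2}\,k^{m/2-16}\ \leq\ v\ \leq\ 3k^m .
\]
In particular, $v\geq D^{-CD^2}k^{D/4-16}$. If $m\geq56$, then $16$ can be replaced by $4$.
\end{theorem}
\begin{proof}
We have $v<2(1+k+\cdots+k^m)\leq3k^m$. For the lower bound we may assume $m\geq32$. Put $n=m-4$. Theorem~\ref{product}, applied to the pairs $(i,n+1-i)$, gives
\[
(c_1c_2\cdots c_n)^2\leq(D^{C_1D}kc_2)^n,
\]
and Lemma~\ref{median}~$(i)$ gives $b_0b_1\cdots b_{n-1}\geq(k/(2D))^n$. Using Theorem~\ref{c2} in the last step, we find
\[
v\geq k_n\geq D^{-C_2D^2}(k/c_2)^{n/2}\geq D^{-C_3D^2}\,k^{\frac m2-2-\frac{m-4}{m-30}},
\]
where $C_1$, $C_2$ and $C_3$ are absolute constants. The fraction $\frac{m-4}{m-30}$ is at most $14$ for $m\geq32$, and at most $2$ for $m\geq56$.
\end{proof}

\noindent\textbf{Remark 3.} Fix $D$ and let $q\to\infty$. The Grassmann graph $J_q(2D,D)$ has $m=D$, $k\sim q^{2D-1}$ and $v\sim q^{D^2}$, so $v\leq k^{m/2+1}$. Thus the exponent in the lower bound is best possible up to the additive constant. The Hamming graph $H(D,q)$ has $m=D$ and $v\sim(k/D)^m$, so the exponent in the upper bound is attained as well. Some factor depending on $D$ is needed, since the Johnson graph $J(2D,D)$ has $k=D^2$ and $v<4^D$. Our factor is much smaller than this example requires, and because of it the lower bound is only of use when $\log k$ is large compared with $D\log D$.

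\medskip\noindent\textbf{Question.} Is there an absolute constant $C$ such that $v\geq(k/D^C)^{D/2-C}$ for all distance-regular graphs with $k\geq D^C$?

\medskip
For $D\geq4t+6$, Theorem~\ref{product} and Lemma~\ref{median}~$(i)$ show that $b_t/c_t$ is at least $\sqrt{k/c_2}$, up to a factor depending on $D$. Park, Koolen and Markowsky \cite{pkm} asked whether $D\geq2t+2$ is enough to make $b_t/c_t$ tend to infinity, and they proved this for $t=2$. We close by showing that it is enough for every $t$. As in \cite{kp,pkm}, we do this by bounding the multiplicity of $\theta_1$.

\begin{theorem}\label{question}
Let $C\geq1$ and let $t$ be a positive integer. Then only finitely many distance-regular graphs have valency $k\geq3$, diameter $D\geq2t+2$ and $b_t\leq Cc_t$.
\end{theorem}
\begin{proof}
By \cite{bdkm} there are finitely many distance-regular graphs of each valency $k\geq3$, so it suffices to bound $k$. By Theorem~\ref{pkm}~$(ii)$ we may assume $D\leq8C^2t$. Let $(u_i)$ be the standard sequence of $\theta_1$. The zeros of $u_i$, as a polynomial in $\theta$, are the eigenvalues of the leading $i\times i$ submatrix of the matrix in Theorem~\ref{pkm}~$(iii)$. So $u_0,\ldots,u_t>0$ and $u_{t+1}\geq0$. The ratios $r_i=u_{i+1}/u_i$ satisfy $b_0(1-r_0)=k-\theta_1$ and
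\[
b_i(1-r_i)=k-\theta_1+c_i\Big(\frac1{r_{i-1}}-1\Big)\qquad(1\leq i\leq t).
\]
By Lemma~\ref{pre}~$(i)$ and induction, $1>r_0\geq r_1\geq\cdots\geq r_t\geq0$. The equation for $i=t$ gives $1/r_{t-1}-1\leq b_t/c_t\leq C$. Hence $u_t\geq(1+C)^{-t}$.

Again by Lemma~\ref{pre}~$(i)$, we have $k_i\leq k_t$ for $i\leq t$, and $k_{i+1}\leq Ck_i$ for $i\geq t$. So $v\leq(D+1)C^Dk_t$. By Lemma~\ref{pre}~$(ii)$, the multiplicity $\mu$ of $\theta_1$ is at most $(D+1)C^D(1+C)^{2t}$. Finally, $\mu\geq3$ by \cite[Proposition 4.4.8]{bcn}, and Godsil's bound \cite[Theorem 5.3.2]{bcn} gives $k\leq\frac12(\mu-1)(\mu+2)$.
\end{proof}

\end{document}
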